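\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{{\cal M}}
\newcommand{\BB}{{\cal B}}
\newcommand{\Sy}{{\cal S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hspace*{\fill}{\rm q.e.d.}\medskip}

\theoremstyle{change}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{defnot}[te]{Definition/Notation}
\newtheorem{notation}[te]{Notation}
\newtheorem{rem}[te]{Remark}
\newtheorem{importantrem}[te]{Important Remark}
\newtheorem{reminder}[te]{Reminder}
\newtheorem{comment}[te]{Comment}

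\begin{document}

\begin{center}
{\bf ON THE HOLONOMY AND THE EULER NUMBER OF A CLOSED RICCI-FLAT MANIFOLD OF INDEFINITE SIGNATURE}\medskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} A metric of signature $(p,q)$ has generic holonomy if its holonomy algebra is the whole of $\mathfrak{so}(p,q)$. Finding a Ricci-flat such metric on a closed manifold is a classical problem. We solve it for all $p,q\geqslant2$, in particular in dimension four: the torus $\TT^{p+q}$ carries real analytic, geodesically complete Ricci-flat metrics with holonomy group $\SO^0(p,q)$, arbitrarily close to a flat one. They are obtained by folding a pair of colliding waves along null hypersurfaces. The same process extends to the torus every Ricci-flat germ of this symmetry type. In signature $(2,2)$ the Gauss--Bonnet integrand of our examples changes sign, so the usual proof of the Hitchin--Thorpe inequality breaks down. We show by another method that the inequality still holds for Ricci-flat metrics invariant under a two-torus: the Euler number and the signature then vanish.\medskip

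\noindent{\bf M.S.C.\@ 2020:} 53C50, 53C25, 53C29, secondary 83C20.
\end{quote}

We study closed Ricci-flat manifolds of signature $(p,q)$, with $p,q\geqslant2$, on which a torus acts isometrically with principal orbits of codimension two.\bigskip

\noindent{\bf Motivation.} Locally, a Ricci-flat metric of dimension at least four has in general the largest possible holonomy algebra. On closed manifolds, by contrast, the classical examples are all found by means of some additional parallel tensor. Whether a closed Riemannian Ricci-flat manifold can have holonomy $\SO(n)$ is a well-known open problem, see \cite{besse}. It makes sense in each signature:
\begin{center}
For which $(p,q)$ is $\SO^0(p,q)$ the holonomy group of a closed Ricci-flat manifold?
\end{center}
Up to dimension three, Ricci-flat metrics are flat, so the question begins in dimension four. In signature $(2,2)$, J.~Petean \cite{petean} found non flat Ricci-flat metrics on tori and on primary Kodaira surfaces; see also \cite{kamada,fpps} and the survey \cite{dunajski-west}. These are K\"ahler, hence of special holonomy. The closed plane waves, studied in the Lorentzian case in \cite{leistner-schliebner}, have a parallel null vector field. In higher dimension, many Ricci-flat nilmanifolds are known, see {\em e.g.\@} \cite{conti-rossi}. We know of no closed example with generic holonomy in dimension four, of any signature, in the literature.

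A second question comes with the first one. For an Einstein metric of signature $(2,2)$ on a closed oriented manifold, the counterpart of the Hitchin--Thorpe inequality reads $\chi\leqslant-\frac32|\tau|$. P.~Law and Y.~Matsushita \cite{law,law-matsushita} proved it under assumptions on the algebraic type of the curvature; see \cite{bggv} for related results on Osserman metrics. Some assumption is needed in their argument because the Weyl operator may have non real eigenvalues, so that the trace of its square has no sign. To our knowledge it is not known whether the inequality holds in general. The first place to look for a counterexample is among the metrics invariant under a two-torus, for instance on $S^2\times S^2$.

We answer the first question whenever $p,q\geqslant 2$, and the second one for Ricci-flat metrics with that symmetry.\medskip

\noindent{\bf Theorem} {\slshape Let $p,q\geqslant2$ and $n=p+q$.\smallskip

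{\bf (a)} The torus $\TT^n$ carries a real analytic family $(g_t)$ of geodesically complete Ricci-flat metrics of signature $(p,q)$, such that $g_0$ is flat and $g_t$ has holonomy group $\SO^0(p,q)$ for $t\neq0$.\smallskip

{\bf (b)} Take a germ of Ricci-flat metric of signature $(p,q)$ with $n-2$ commuting Killing fields, whose orthogonal distribution is an integrable field of Lorentzian planes. Then it is a germ of some smooth, geodesically complete Ricci-flat metric on $\TT^n$.\smallskip

{\bf (c)} An effective isometric action of a two-torus on a closed Ricci-flat manifold of signature $(2,2)$ has no fixed point. So $\chi=0$ and, if the manifold is oriented, $\tau=0$.}\medskip

\noindent{\em Remark.} Point {\bf (a)} has no Riemannian analogue, as a Ricci-flat Riemannian torus is flat by Bochner's theorem; compare also the rigidity of holonomy shown in \cite{akww}. Our method gives no example for $\min(p,q)\leqslant1$, see Remark \ref{definite}. Nor do we settle the Hitchin--Thorpe question in general, see Comment \ref{final}.\medskip

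\noindent{\bf Contents and structure of the article.} In Part \ref{prelim} we write down the reduced Einstein equations and solve their characteristic initial value problem. Part \ref{folding} contains the construction: two suitable curves of symmetric matrices yield a Ricci-flat torus, see Proposition \ref{closing}. Parts \ref{generic} and \ref{germs} apply it to two choices of curves, which give {\bf (a)} and {\bf (b)}, stated as Theorems \ref{thmA} and \ref{thmB}. Part \ref{toric} relies only on Part \ref{prelim}. It proves {\bf (c)}, which is Theorem \ref{thmC}, through an inequality between the two rotation axes issued from a fixed point.\medskip

\noindent{\bf General setting and notation.} Manifolds are connected and, like all maps, of class $C^\infty$. ``Closed'' means compact without boundary. We set $\TT^n=(\R/2\pi\Z)^n$ and $m=n-2$. We denote by $\Sy$ the set of invertible real symmetric matrices of size $m$; lengths of curves in $\Sy$ refer to some fixed norm. A matrix $A$ is self adjoint for $\eta\in\Sy$ if $\eta A$ is symmetric. The indices $u$ and $v$ on a function denote partial derivatives. Finally $R$ is the curvature tensor and $|R|^2=R_{abcd}R^{abcd}$, which may be negative.

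\section{Preliminaries: the reduced equations; their Goursat problem}\label{prelim}

This part is classical in the theory of colliding plane waves, see \cite{szekeres,griffiths}. We give the formulas in a form valid in any signature.

\begin{defnot}\label{block}
We call {\em block metric} a metric of the form:
$$g=2e^{f(u,v)}\dd u\,\dd v+\sum_{i,j=1}^mG_{ij}(u,v)\,\dd y^i\dd y^j,\qquad G(u,v)\in\Sy.$$
Locally, these are exactly the metrics with $m$ commuting Killing fields whose orthogonal distribution is an integrable field of Lorentzian planes. If $g$ has signature $(p,q)$, then $G$ has signature $(p-1,q-1)$. We set:
$$\rho=\sqrt{|\det G|},\quad P=\tfrac12G^{-1}G_u,\quad Q=\tfrac12G^{-1}G_v,\quad\alpha=\tr P=\frac{\rho_u}\rho,\quad\beta=\tr Q=\frac{\rho_v}\rho,$$
$$C_1=\alpha_u-f_u\alpha+\tr P^2,\qquad C_2=\beta_v-f_v\beta+\tr Q^2.$$
\end{defnot}

\begin{reminder}\label{equations}
The Ricci tensor of a block metric is block diagonal, with:
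\begin{gather*}
\Ric(\partial_u,\partial_u)=-C_1,\quad\Ric(\partial_v,\partial_v)=-C_2,\quad\Ric(\partial_u,\partial_v)=-f_{uv}-\alpha_v-\tr PQ,\\
\bigl(\Ric(\partial_{y^i},\partial_{y^j})\bigr)_{i,j}=-e^{-f}\rho^{-1}G\,\bigl((\rho P)_v+(\rho Q)_u\bigr).
\end{gather*}
So $g$ is Ricci-flat if and only if:
\begin{gather}
(\rho P)_v+(\rho Q)_u=0,\tag{E}\\
f_{uv}=\alpha\beta-\tr PQ,\tag{F}\\
C_1=C_2=0.\tag{C}
\end{gather}
To get (F) we used the trace of (E), which is $\rho_{uv}=0$ {\em i.e.\@} $\alpha_v=\beta_u=-\alpha\beta$.
\end{reminder}

\begin{lem}\label{propagation}
{\bf (i)} Equation {\rm (E)} reads $G_{uv}=L_G(G_u,G_v)$, where:
$$2L_G(X,Y)=XG^{-1}Y+YG^{-1}X-\tfrac12\tr(G^{-1}Y)X-\tfrac12\tr(G^{-1}X)Y.$$

{\bf (ii)} If {\rm (E)} and {\rm (F)} hold, then $(\rho C_1)_v=(\rho C_2)_u=0$.
\end{lem}

\pf We have $P_v=\frac12G^{-1}G_{uv}-2QP$ and $Q_u=\frac12G^{-1}G_{uv}-2PQ$, while (E) is $P_v+Q_u+\beta P+\alpha Q=0$. This gives {\bf (i)}, and also:
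$$P_v=[P,Q]-\tfrac12(\beta P+\alpha Q).$$
Hence $(\tr P^2)_v=-\beta\tr P^2-\alpha\tr PQ$. Besides $\alpha_{uv}=-\alpha_u\beta+\alpha^2\beta$ and, by (F), $(f_u\alpha)_v=\alpha^2\beta-\alpha\tr PQ-f_u\alpha\beta$. Therefore $(C_1)_v=-\beta C_1$. The case of $C_2$ is symmetric.\qed

\begin{importantrem}\label{substitution}
Both (E) and (F) express a mixed second derivative as a bilinear function of $(G_u,G_v)$. So if $(G,f)$ solves them, so does $(G,f)(a(u),b(v))$ for any smooth functions $a$ and $b$, {\em even non monotonic ones}. This is not a pull back of the metric: we do not multiply $e^f$ by $a'b'$. The new metric is thus non degenerate along the folds of $a$ and $b$. In return, (C) is not preserved and has to be checked after the substitution.
\end{importantrem}

\begin{lem}\label{goursat}
For each $\eta\in\Sy$ there is a $\delta(\eta)>0$ with the following property. For $i=1,2$, let $\Gamma_i:I_i\rightarrow\Sy$ be a curve of length less than $\delta(\eta)$, defined on a compact interval, with $\Gamma_i(s_i)=\eta$ for some $s_i\in I_i$. Then {\rm (E)} has a smooth solution $G:I_1\times I_2\rightarrow\Sy$ with $G(\,\cdot\,,s_2)=\Gamma_1$ and $G(s_1,\,\cdot\,)=\Gamma_2$. Any other solution with these data near $(s_1,s_2)$ agrees with $G$ near that point.

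If the $\Gamma_i$ are real analytic, possibly jointly with a parameter, so is $G$.
\end{lem}

\pf Choose on $I_i$ a polynomial greater than $|\Gamma_i'|$, with integral less than $\delta$, and take its primitive as a new variable. By Remark \ref{substitution} we may thus suppose that $|\Gamma_i'|<1$, that $I_i$ has length less than $\delta$, and that $s_i=0$.

Fix $r>0$ such that all complex matrices within distance $r$ of $\eta$ are invertible. On the set of $C^1$ symmetric matrix functions with $|G-\eta|\leqslant r$ and $|G_u|,|G_v|\leqslant2$, consider the operator:
$$G\longmapsto\Gamma_1(u)+\Gamma_2(v)-\eta+\int_0^u\!\!\int_0^vL_G(G_u,G_v).$$
On this range of arguments, $L$ is bounded and Lipschitz. So the integral is $O(\delta)$ in $C^1$ norm, and its Lipschitz constant with respect to $G$ is $O(\delta)$, with bounds depending only on $\eta$. For $\delta$ small the operator is a contraction of that set. This gives a $C^1$ solution. Applied on a smaller rectangle, it gives local uniqueness.

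Suppose that $G$ is $C^k$, with $k\geqslant1$. Then $G_{uv}$ is $C^{k-1}$. So the linear differential equation $X_v=L_G(X,G_v)$, satisfied by $X=G_u$, has coefficients with $k$ continuous derivatives in the parameter $u$. Hence $\partial_u^{k+1}G$ exists and is continuous. The same holds for $\partial_v^{k+1}G$, so $G$ is $C^{k+1}$, and by induction smooth.

For analytic data, run the same contraction on holomorphic functions, over a product of thin convex complex neighbourhoods of $I_1$, of $I_2$ and of the value of the parameter.\qed

\section{Folding a solution onto a torus}\label{folding}

\begin{defnot}\label{admissible}
Write a curve $c$ in $\Sy$ as $c=\omega^2\hat c$, with $\omega>0$ and $|\det\hat c|=1$, and set $\hat P=\frac12\hat c^{-1}\hat c'$. We call $c$ {\em admissible} if:
\begin{equation}\label{ray}
\omega''=-\tfrac1m\tr(\hat P^2)\,\omega.
\end{equation}
As $\frac12c^{-1}c'=\frac{\omega'}{\omega}I+\hat P$ and $\tr\hat P=0$, this is the equation $C_1=0$ along a line $\{v=v_0\}$ on which $G=c$ and $f$ is constant. It is preserved by affine changes of the parameter.
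\end{defnot}

\begin{prop}\label{closing}
Let $\Gamma_1,\Gamma_2:[-1,1]\rightarrow\Sy$ be curves of length less than $\delta(\eta)$, with $\Gamma_1(\cos u_0)=\Gamma_2(\cos v_0)=\eta$. Suppose that both $c_i:=\Gamma_i\circ\cos$ are admissible, and take $k\in\R$. Then there is a Ricci-flat block metric $g$ on $\TT^n$ such that:
$$G(u,v_0)=c_1(u),\qquad G(u_0,v)=c_2(v),\qquad f(u,v_0)=f(u_0,v)=k.$$
It is geodesically complete and its holonomy group lies in $\SO^0(p,q)$. If the $\Gamma_i$ are real analytic, possibly jointly with a parameter, so is $g$.
\end{prop}

\pf Lemma \ref{goursat} gives a solution $\widetilde G$ of (E) on $[-1,1]^2$ with data $\Gamma_1$ and $\Gamma_2$. A double integration gives a solution $\widetilde f$ of (F), equal to $k$ on the two initial lines. Set:
$$(G,f)(u,v)=(\widetilde G,\widetilde f)(\cos u,\cos v).$$
This defines a block metric on $\TT^n$, which satisfies (E) and (F) by Remark \ref{substitution}. By admissibility, $C_1=0$ on $\{v=v_0\}$ and $C_2=0$ on $\{u=u_0\}$. By Lemma \ref{propagation} {\bf (ii)}, (C) holds everywhere, so $g$ is Ricci-flat.

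The tangent bundle, with its scalar product, is a pull back from the square $[-1,1]^2$. So it has a global orthonormal frame, and the holonomy group lies in $\SO^0(p,q)$.

Let $(\xi,\zeta,\pi_1,\ldots,\pi_m)$ be the momenta dual to $(u,v,y^1,\ldots,y^m)$. The geodesic flow has Hamiltonian $e^{-f}\xi\zeta+V$, with $V=\frac12\sum G^{ij}\pi_i\pi_j$. Along an orbit, the $\pi_i$ and the value $E$ of the Hamiltonian are constant. Hence:
$$\dot\xi=f_u\,(E-V)-V_u\qquad\text{and}\qquad\dot\zeta=f_v\,(E-V)-V_v$$
are bounded. So in finite time the orbit stays in a compact subset of $T^\ast\TT^n$, and $g$ is complete.\qed

\begin{rem}\label{definite}
If $c$ is definite, $\tr\hat P^2\geqslant0$, with equality only where $\hat P=0$. Then $\omega$ is concave, and a periodic admissible curve is constant. If $c$ is indefinite, $\tr\hat P^2$ may take both signs. Indeed the two matrices:
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
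are trace free and self adjoint for $\diag(1,-1)$, and their squares have traces $2$ and $-2$. This is where the assumption $p,q\geqslant2$ is used.
\end{rem}

\section{Ricci-flat tori whose holonomy is generic}\label{generic}

\begin{te}\label{thmA}
Let $p,q\geqslant2$. On $\TT^{p+q}$ there is a real analytic family $(g_t)$, defined for $t$ near $0$, of geodesically complete Ricci-flat metrics of signature $(p,q)$, with $g_0$ flat. For $t\neq0$, the holonomy group of $g_t$ is $\SO^0(p,q)$, and $|R|^2<0$ at the origin.
\end{te}

\begin{rem}\label{sign}
In signature $(2,2)$, by the Gauss--Bonnet formula, the integral of $|R|^2$ on a closed Ricci-flat manifold is a non zero multiple of $\chi$, see \cite{law}. So for $g_t$, $t\neq0$, the function $|R|^2$ takes both signs. In particular $g_t$ is not locally homogeneous, and its Weyl operator has non real eigenvalues near the origin.
\end{rem}

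\noindent{\bf Proof of Theorem \ref{thmA}. (i) The curves.} Take $\eta=\diag(1,-1,\pm1,\ldots,\pm1)$ of signature $(p-1,q-1)$. Let $A_1$ be a multiple of $\diag(1,\ldots,1,1-m)$ with $\tr A_1^2=8$, and let $A_2=\diag(J,0)$. Both are trace free and $\eta$-self adjoint, $\tr A_2^2=-2$ and $\tr A_1A_2=0$. For real $t$ and $\lambda$ we set:
$$Z(u)=(1-\cos u)A_1+\lambda(1-\cos2u)A_2,\qquad\hat c(u)=\eta\exp\bigl(2tZ(u)\bigr).$$
Then $\hat c$ is symmetric, $|\det\hat c|=1$ and $\hat P=tZ'+O(t^2)$. Let $\omega$ solve (\ref{ray}) with $\omega(0)=1$ and $\omega'(0)=0$. Then $\omega'(\pi)=-\frac{t^2}mF(t,\lambda)$, where $F$ is analytic and:
$$F(0,\lambda)=\int_0^\pi\tr(Z'^2)\,\dd u=\int_0^\pi\bigl(8\sin^2u-8\lambda^2\sin^22u\bigr)\dd u=4\pi(1-\lambda^2).$$
The implicit function theorem gives an analytic $\lambda(t)$, with $\lambda(0)=1$, such that $\omega'(\pi)=0$. We take $\lambda=\lambda(t)$.

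The function $\tr\hat P^2$ is even about $0$ and about $\pi$. As $\omega'(0)=\omega'(\pi)=0$, so is $\omega$. Thus $\omega$ is even and $2\pi$-periodic, and it is positive for $t$ small. So $c_t:=\omega^2\hat c$ is an admissible, even, $2\pi$-periodic curve, analytic in $(t,u)$. Therefore $c_t=\Gamma_t\circ\cos$, with $\Gamma_t(s)$ analytic in $(t,s)$ for $s\in[-1,1]$. Moreover $\Gamma_t(1)=\eta$ and $\Gamma_0\equiv\eta$. For $t$ small we apply Proposition \ref{closing} with both curves equal to $\Gamma_t$, and $u_0=v_0=k=0$. This defines $g_t$; the metric $g_0$ has constant coefficients.\medskip

{\bf (ii) The curvature at the origin.} Set $S=Z''(0)=A_1+4\lambda A_2$. We have $c_t'(0)=0$ and, as $\omega''(0)=0$, $c_t''(0)=2t\eta S$. So at the origin all first derivatives of $G$ and $f$ vanish. By (E) and (F), so do $G_{uv}$ and $f_{uv}$; by the choice of the data, so do $f_{uu}$ and $f_{vv}$. The only non zero second derivatives of the metric are thus $G_{uu}=G_{vv}=2t\eta S$. Up to the symmetries of $R$ and its sign convention, the only non zero components of $R$ are:
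$$R(\partial_u,\partial_{y^i},\partial_u,\partial_{y^j})=R(\partial_v,\partial_{y^i},\partial_v,\partial_{y^j})=-t(\eta S)_{ij}.$$
It follows that $|R|^2=8t^2\tr S^2=64t^2(1-4\lambda^2)$, which is negative for small $t\neq0$.\medskip

{\bf (iii) The holonomy.} The matrix $S$ is invertible for $\lambda$ near $1$. Indeed, if $a_1,\ldots,a_m$ are the diagonal entries of $A_1$, then $\det S=(a_1a_2+16\lambda^2)a_3\cdots a_m$, no $a_i$ vanishes, and $|a_1a_2|\leqslant4$.

Identify $\mathfrak{so}(p,q)$ with the space of 2-forms at the origin. The holonomy algebra contains the image of $R$. For $t\neq0$, by {\bf (ii)}, it therefore contains $\dd u\wedge\theta$ and $\dd v\wedge\theta$ for every linear combination $\theta$ of the $\dd y^i$. Up to sign:
$$[\dd u\wedge\theta,\dd v\wedge\theta']=\theta\wedge\theta'+\langle\theta,\theta'\rangle\,\dd u\wedge\dd v.$$
Taking $\theta=\theta'$ non isotropic we get $\dd u\wedge\dd v$, and then all the $\theta\wedge\theta'$. So the holonomy algebra is $\mathfrak{so}(p,q)$. By Proposition \ref{closing}, the holonomy group is $\SO^0(p,q)$.\qed

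\section{Extending a germ of block metric to a torus}\label{germs}

Among Ricci-flat block metrics with $G$ indefinite, compactness imposes no local restriction.

\begin{te}\label{thmB}
Every germ of Ricci-flat block metric of signature $(p,q)$, with $p,q\geqslant2$, is isometric to a germ of a geodesically complete Ricci-flat metric on $\TT^{p+q}$.
\end{te}

We need to bring an admissible curve to rest within an arbitrarily small length. We use a short pulse of small amplitude, which acts on $\omega$ as a thin shell of null matter would. This effect of high frequency waves is familiar in General Relativity, see \cite{burnett}. Here the shell may be given either sign.

\begin{lem}\label{stop}
Let $c$ be an admissible curve defined near $0$, with $c(0)$ indefinite, and let $\delta>0$. There is an admissible curve $\R\rightarrow\Sy$ of length less than $\delta$, equal to $c$ near $0$, and locally constant outside a compact interval.
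\end{lem}

\pf For $\varepsilon>0$ small, take a smooth $\kappa:\R\rightarrow\R$ with $0\leqslant\kappa'\leqslant1$, equal to the identity on $[-\varepsilon,\varepsilon]$ and locally constant outside $[-2\varepsilon,2\varepsilon]$. Replace $\hat c$ by $\hat c\circ\kappa$, and $\omega$ by the corresponding solution of (\ref{ray}) with the same Cauchy data at $0$. The coefficient of (\ref{ray}) is bounded independently of $\varepsilon$. So on $[-2\varepsilon,2\varepsilon]$ we get an admissible curve of length $O(\varepsilon)$. Fix $\varepsilon$ so that this length is less than $\delta/2$.

Let $\hat c_1$, $\omega_1$ and $\sigma$ be the values of $\hat c$, $\omega$ and $\omega'$ at $u_1=2\varepsilon$. If $\sigma=0$, the curve is constant after $u_1$. Otherwise, by Remark \ref{definite}, there is a trace free, $\hat c_1$-self adjoint $A$ with $\tr A^2=m\sigma/\omega_1$. Take a smooth function $b$, null on $]-\infty,0]$ and constant on $[1,+\infty[$, with $\int b'^2=1$. For $\lambda,\mu>0$ and $s\geqslant0$ we set:
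$$\hat c(u_1+\mu s)=\hat c_1\exp\bigl(2\sqrt{\lambda\mu}\,b(s)A\bigr).$$
This continues $\hat c$ smoothly. Equation (\ref{ray}) becomes the following system for $(\omega,\omega')$:
$$\frac{\dd\omega}{\dd s}=\mu\,\omega',\qquad\frac{\dd\omega'}{\dd s}=-\lambda\sigma\,b'(s)^2\,\frac{\omega}{\omega_1}.$$
It depends smoothly on $(\lambda,\mu)$, including at $\mu=0$. For $\mu=0$ we get $\omega\equiv\omega_1$, and $\omega'=\sigma(1-\lambda)$ at $s=1$. So for small $\mu>0$ there is a $\lambda$ near $1$ such that $\omega'=0$ at $s=1$, with $\omega$ staying positive. The curve is then constant for $s\geqslant1$, and the added length is $O(\sqrt\mu)$. Proceed likewise on the left of $-2\varepsilon$.\qed

\noindent{\bf Proof of Theorem \ref{thmB}.} Place the germ at $u=v=0$ and set $\eta=G(0,0)$, which is indefinite. After reparametrizing $u$ and $v$ separately, $f$ vanishes on both axes. Then $G(\,\cdot\,,0)$ and $G(0,\,\cdot\,)$ are admissible. Extend them by Lemma \ref{stop}, with $\delta=\delta(\eta)$.

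Make affine changes of $u$ and $v$ so that the extended curves $c_1$ and $c_2$ are locally constant outside a compact subinterval of $]0,\pi[$, and so that the base point becomes some $(u_0,v_0)\in\,]0,\pi[^2$. Now $f$ equals a constant $k$ on the two lines through $(u_0,v_0)$. The curves $\Gamma_i=c_i\circ\arccos$ are smooth on $[-1,1]$, and the $\Gamma_i\circ\cos$ are admissible. Proposition \ref{closing} yields a metric on $\TT^n$. Near $(u_0,v_0)$ it has the same $G$ as the germ, by the uniqueness in Lemma \ref{goursat}, hence also the same $f$, by (F).\qed

\section{Closed Ricci-flat four-manifolds with an isometric action of a two-torus}\label{toric}

By Remark \ref{sign}, invariance under a two-torus gives no sign to the Gauss--Bonnet integrand. The following result is therefore not a consequence of a pointwise inequality.

\begin{te}\label{thmC}
Let $(\MM,g)$ be a closed Ricci-flat manifold of signature $(2,2)$, on which a two-torus $T$ acts effectively by isometries. Then $T$ has no fixed point. Hence $\chi(\MM)=0$ and, if $\MM$ is oriented, $\tau(\MM)=0$. In particular $\MM$ is not simply connected.
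\end{te}

The proof rests on a property of equation (E) in the triangle:
$$\Delta_s=\{(u,v)\,;\ |u|\leqslant v<s\},\qquad 0<s\leqslant\infty.$$
We call $\{u=v\}$ and $\{u=-v\}$ its first and second sides.

\begin{prop}\label{inequality}
Let $G$ be a symmetric $2\times2$ matrix function, smooth on $\Delta_s$ up to the boundary. Suppose that $\det G=-\rho^2$ with $\rho=\frac12(v^2-u^2)$, and that {\rm (E)} holds in the interior. Suppose also that:\smallskip

-- on the first side, $G(t,t)=\diag(0,-k_1(t))$ and $G_u=G_v$,\smallskip

-- on the second side, $G(-t,t)=\diag(k_2(t),0)$ and $G_u=-G_v$,\smallskip

\noindent with $k_1(t),k_2(t)>0$ for $t>0$. Then $k_1(t)k_2(t)\geqslant4t^4$ for all $t\in[0,s[$.
\end{prop}

\begin{rem}
Equality holds for the flat space with its two rotations, where $G=\frac12\diag\bigl((v-u)^2,-(v+u)^2\bigr)$. The linear system (\ref{lax}) below is a real form of that of W.~Kinnersley and D.~Chitre, see \cite{hauser-ernst}. Integrating such a system along axes and horizons, in order to relate the data they carry, is a known method in Lorentzian signature: see M.~Ansorg and J.~Hennig \cite{ansorg-hennig} and, closest to our situation, F.~Beyer and J.~Hennig \cite{beyer-hennig}. In signature $(2,2)$ there are two real systems, and comparing them gives the inequality.
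\end{rem}

\noindent{\bf Proof of Proposition \ref{inequality}. (i) A linear system.} Fix $\varepsilon=\pm1$ and set $K=\varepsilon JG$, with $J$ as in Remark \ref{definite}. Then $\tr K=0$, so $K^2=\rho^2I$. Set:
$$A=K_u+\rho^{-1}KK_u=K_u+2\rho P,\qquad B=K_v-\rho^{-1}KK_v=K_v-2\rho Q.$$
On the two sides, $K$ is respectively:
\begin{equation}\label{sides}
\varepsilon\begin{pmatrix}0&k_1\\0&0\end{pmatrix}\qquad\text{and}\qquad\varepsilon\begin{pmatrix}0&0\\k_2&0\end{pmatrix},
\end{equation}
and $K_u$, $K_v$ are equal to $\pm\frac12\frac{\dd K}{\dd t}$. So $KK_u$ and $KK_v$ vanish on both sides, hence are divisible by $\rho$. Thus $A$ and $B$ are smooth on $\Delta_s$. Equation (E) says that $A_v=B_u$. Besides:
$$KA=\rho A,\qquad KB=-\rho B,\qquad\det A=0,\qquad\tr A=-2u,\qquad\tr B=-2v.$$
Differentiate the first of these relations in $v$, the second one in $u$, and subtract:
$$2\rho A_v=(K_v-\rho_v)A-(K_u+\rho_u)B.$$
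On the other hand $KK_v+K_vK=2\rho\rho_vI$, which gives $BA=2(K_v-\rho_v)A$. Likewise $AB=2(K_u+\rho_u)B$. So $4\rho A_v=BA-AB$. Together with $A_v=B_u$, this shows that for each $r\in\,]0,s[$ the system:
\begin{equation}\label{lax}
\phi_u=\frac{A}{2(u^2-r^2)}\,\phi,\qquad\phi_v=\frac{B}{2(v^2-r^2)}\,\phi
\end{equation}
is integrable on $\Delta_r$. It has there a solution $\phi=(\phi_1,\phi_2)$ with any given value at the origin.\medskip

{\bf (ii) Its solutions along the sides.} On the first side, for $t>0$:
$$A+B=\frac{\dd K}{\dd t}+K\,\frac{K_u-K_v}{\rho},$$
where the quotient is smooth. By (\ref{sides}) the second row of $A+B$ vanishes, and its trace is $-4t$. The same argument applies to $B-A$ on the second side. So, respectively:
$$A+B=\begin{pmatrix}-4t&e_1'(t)\\0&0\end{pmatrix}\qquad\text{and}\qquad B-A=\begin{pmatrix}0&0\\e_2'(t)&-4t\end{pmatrix},$$
for smooth functions $e_i$ with $e_i(0)=0$. Since $KK_u$ and $KK_v$ do not depend on $\varepsilon$, and $k_i(0)=0$:
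$$e_i=b_i+\varepsilon k_i,\quad\text{with $b_i$ independent of $\varepsilon$.}$$
Take the solution with $\phi(0,0)=(e_1(r),2r^2)$. Integrating (\ref{lax}) along the sides, we get for $t<r$:
\begin{align}
\text{at }(t,t):\quad&\phi_2=2r^2,&2(t^2-r^2)\phi_1&=2r^2\bigl(e_1(t)-e_1(r)\bigr),\label{first}\\
\text{at }(-t,t):\quad&\phi_1=e_1(r),&2(t^2-r^2)\phi_2&=e_1(r)e_2(t)-4r^4.\label{second}
\end{align}
By (\ref{first}), $\phi(t,t)$ remains bounded as $t\rightarrow r$.\medskip

{\bf (iii) Crossing the triangle.} {\em Claim.} As $t\rightarrow r$, $|\phi(-t,t)|=O\bigl((r-t)^{-1/2}\bigr)$.\smallskip

Follow the segment $\{v=t\}$ from $u=t$ to $u=-t$. The matrices $\Pi_\pm=\mp\frac1{2r}A(\pm r,r)$ have trace $1$ and determinant $0$, so they are projectors. On the half of the segment where $\pm u\geqslant0$, use the variable $x=r-|u|\in[r-t,r]$. The distance from $(u,t)$ to $(\pm r,r)$ is at most $2x$. So the first equation of (\ref{lax}) reads:
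$$\frac{\dd\phi}{\dd x}=\Bigl(-\frac{\Pi_\pm}{2x}+O(1)\Bigr)\phi,$$
uniformly in $t$. In a Euclidean norm for which $\Pi_\pm$ is an orthogonal projector, this implies, for a constant $C$:
$$-\frac1{2x}-C\leqslant\frac{\dd}{\dd x}\log|\phi|\leqslant C.$$
On the first half of the segment $x$ increases, so $|\phi|$ remains bounded. On the second half $x$ decreases from $r$ to $r-t$, so $|\phi|$ is multiplied by $O((r-t)^{-1/2})$. This proves the claim.\medskip

{\bf (iv) Conclusion.} By the claim, $2(t^2-r^2)\phi_2(-t,t)$ tends to $0$. So (\ref{second}) gives $e_1(r)e_2(r)=4r^4$. This holds for both values of $\varepsilon$ {\em i.e.}, at $r$:
$$(b_1+k_1)(b_2+k_2)=(b_1-k_1)(b_2-k_2)=4r^4.$$
Hence $b_1k_2+b_2k_1=0$ and $k_1k_2=4r^4-b_1b_2$. As the $k_i$ are positive, the first equality forces $b_1b_2\leqslant0$. The second one then gives the result.\qed

It remains to find such a triangle in the orbit space of $\MM$.

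\begin{reminder}\label{twist}
If $X_1$ and $X_2$ are commuting Killing fields on an oriented Ricci-flat four-manifold, the two functions $\ast(X_1^\flat\wedge X_2^\flat\wedge\dd X_i^\flat)$ are constant. See the proof of Theorem 7.1.1 in \cite{wald}; the computation holds in any signature. If they vanish, the distribution orthogonal to $X_1$ and $X_2$ is integrable wherever these fields are independent.
\end{reminder}

\begin{notation}\label{setting}
Take $\MM$ and $T$ as in Theorem \ref{thmC}, and {\bf suppose from now on that $T$ fixes a point $o$}. The action lifts to the covering formed by the space and time orientations, and still has a fixed point there. So we may assume that $\MM$ is space and time oriented.

As $T$ acts faithfully on $T_o\MM$, it acts there as a maximal compact torus of $\SO^0(2,2)$. So it is generated by Killing fields $X_1$ and $X_2$ rotating at unit speed a positive definite plane and its negative definite orthogonal, respectively. We set $G=(g(X_i,X_j))_{i,j}$.

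On the open set $\{\det G<0\}$ the action is free. Indeed an element of a stabilizer has finite order and acts on the normal plane of the orbit by an element of $\SO^0(1,1)\simeq\R$. So the quotient $\BB$ of this set is a Lorentzian surface. The function $\rho=\sqrt{-\det G}$ is bounded on $\BB$, and each set $\{\rho\geqslant\delta\}$, $\delta>0$, is compact. The constants of Reminder \ref{twist} vanish at $o$. Hence $g$ is locally a block metric over $\BB$, and $G$ satisfies (E) in any null coordinates of $\BB$.

The component through $o$ of the zero set of $X_i$ is a closed, oriented, totally geodesic surface $S_i$, with a definite metric. The other Killing field rotates it around $o$, so it is a sphere of revolution. We denote by $\gamma_i$ one of its meridians, including $o$ and excluding the opposite pole. At that pole $X_1=X_2=0$. We view $\gamma_1$ and $\gamma_2$ also as subsets of $\MM/T$.
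\end{notation}

\begin{lem}\label{chart}
Near $\gamma_1\cup\gamma_2$, the space $\MM/T$ has coordinates $(u,v)$, with $|u|\leqslant v$, such that:\smallskip

{\bf (i)} $\gamma_1=\{0\leqslant u=v<s_1\}$ and $\gamma_2=\{0\leqslant-u=v<s_2\}$, for some $s_i\in\,]0,\infty]$,\smallskip

{\bf (ii)} the other points lie in $\BB$, where $(u,v)$ are null coordinates and $\rho=\frac12(v^2-u^2)$,\smallskip

{\bf (iii)} $G$ is smooth up to the boundary and satisfies on $\gamma_1$ and $\gamma_2$ the conditions of Proposition \ref{inequality}.
\end{lem}

\pf Extend $\gamma_1$ through $o$ to a unit speed geodesic $]-\ell,\ell[\,\rightarrow S_1$, and let $\nu$ be a parallel unit normal to $S_1$ along it. For $(x,y)$ near $\{0\}\times\,]-\ell,\ell[$, set $\psi(x,y)=\exp_{\gamma_1(y)}(x\nu(y))$. Its restriction to $\{x,y\geqslant0\}$ parametrizes a neighbourhood of $\gamma_1$ in $\MM/T$. The elements $\exp(\pi X_1)$ and $\exp(\pi X_2)$ of $T$ induce $x\mapsto-x$ and $y\mapsto-y$, so $G\circ\psi$ is even in $x$ and in $y$.

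Along $\psi$ we have $X_1=xE_1$ and $X_2=yE_2$ with smooth fields $E_i$. On $\{x=0\}$, $E_1$ is spacelike, $E_2$ is timelike, and they are orthogonal to each other and to the image of $\dd\psi$. At $o$ they are unit vectors. So the quotient metric, obtained by projecting orthogonally to $E_1$ and $E_2$, extends to a smooth Lorentzian metric near $\{x=0\}$. It is invariant under both reflections and equals $\dd x^2-\dd y^2$ at the origin. Likewise $\rho$ extends as $xy$ times a smooth positive function, equal to $1$ at the origin.

By the trace of (E), the form $\ast\dd\rho$ is closed, where $\ast$ is now the Hodge operator of this surface. Let $z$ be its primitive vanishing at the origin. For the suitable orientation, $z=\frac12(x^2+y^2)$ up to higher order terms. The functions $z\pm\rho$ are constant along the two null foliations, respectively, and equal $\frac12(y\pm x)^2$ up to higher order terms. So each of them is a function of one null coordinate, with a non degenerate minimum $0$. Hence near the origin:
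$$z-\rho=u^2,\qquad z+\rho=v^2,$$
for null coordinates with linear parts $u=(y-x)/\sqrt2$ and $v=(y+x)/\sqrt2$.

At the other points of $\gamma_1$, $\dd\rho$ is a non zero conormal to $\gamma_1$. So $z$ increases strictly along $\gamma_1$, and the same formulas define null coordinates along all of $\gamma_1$. The normal derivative of $G$ vanishes there by evenness, which means $G_u=G_v$. Besides $X_1=0$ and $k_1:=-g(X_2,X_2)>0$ on $\gamma_1\smallsetminus\{o\}$.

Do the same along $\gamma_2$, where $k_2:=g(X_1,X_1)$. Near $o$ both constructions give the same $z$, since it is determined by $\dd z=\pm\ast\dd\rho$, $z(o)=0$ and $z\geqslant0$. So they give the same coordinates.\qed

\begin{lem}\label{development}
Set $s=\min(s_1,s_2)$. There is a map $\Phi:\Delta_s\rightarrow\MM/T$ which is the inverse of the chart $(u,v)$ near the two sides, and which is, on the interior, a local diffeomorphism to $\BB$ sending coordinate lines to null curves, with $\rho\circ\Phi=\frac12(v^2-u^2)$.
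\end{lem}

\pf On any $\Delta_r$ such a map is unique. Indeed each line $\{u=u_0\}$ starts on a side, so its image follows a prescribed null curve, on which the parameter $v$ is determined by the strictly increasing function $\rho$. By Lemma \ref{chart}, $\Phi$ exists on $\Delta_r$ for small $r$. Let $r\leqslant s$ be maximal with this property, and suppose $r<s$. Near the two points $(\pm r,r)$, the inverse of the chart extends $\Phi$.

Take $|u_0|<r$. As $v\rightarrow r$, the null curve $v\mapsto\Phi(u_0,v)$ stays in a compact set $\{\rho\geqslant\delta\}$, so it accumulates at some point of $\BB$. Around this point take a closed rectangle with null coordinates $(a,b)$. There $\rho=\rho_1(a)+\rho_2(b)$. All complete crossings of the rectangle parallel to a given axis change $\rho$ by the same amount, in absolute value. If our curve makes such a crossing, this amount is not zero, since $\rho$ increases strictly along it. As $\rho$ is bounded, it makes only finitely many crossings. So it eventually stays in the rectangle, say parallel to the $b$ axis, and converges to the accumulation point.

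It follows that $\Phi(u,v)=(a(u),b(v))$ for $u$ near $u_0$ and $v<r$ near $r$, where $b$ has a limit $b(r)$ and $\rho_2(b(v))-\frac12v^2$ is constant. Thus $\rho_2'(b(v))\,b'(v)=v$. So for any $u$ near $u_0$, the vector $\Phi_v(u,v)$ stays bounded as $v\rightarrow r$ if and only if $\rho_2'(b(r))\neq0$. This boundedness is therefore a locally constant property of $u\in\,]-r,r[$. It holds for $u$ near $\pm r$, hence for all $u$.

Consequently $\rho_2'(b(r))\neq0$ in each such rectangle, and the equation for $b$ extends it past $r$ as a local diffeomorphism. The resulting local extensions of $\Phi$ agree with each other, by the uniqueness argument above. By compactness of $[-r,r]$, they define $\Phi$ on some $\Delta_{r'}$ with $r'>r$, a contradiction.\qed

\noindent{\bf Proof of Theorem \ref{thmC}.} Under the assumption of Notation \ref{setting}, Lemmas \ref{chart} and \ref{development} show that Proposition \ref{inequality} applies to $G\circ\Phi$ on $\Delta_s$. So $k_1(t)k_2(t)\geqslant4t^4$ for $t<s$. Choose $i$ with $s=s_i$. As $t\rightarrow s$, the point of $\gamma_i$ with parameter $t$ tends to the second pole of $S_i$, so $k_i(t)\rightarrow0$. The other factor is bounded, since $\MM$ is compact. This is a contradiction, so $T$ has no fixed point.

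The action has finitely many stabilizers, none of which is $T$. So a generic element of the Lie algebra of $T$ gives a nowhere vanishing vector field, and $\chi(\MM)=0$. This field is Killing for any $T$-invariant Riemannian metric. By \cite{bott}, the Pontryagin numbers of a closed oriented Riemannian manifold with a nowhere vanishing Killing field are zero, so $\tau(\MM)=0$. Finally, a closed simply connected four-manifold has $\chi\geqslant2$.\qed

\begin{comment}\label{final}
The proof uses twice the equation $\rho_{uv}=0$: to develop the triangle, and for the integrability of (\ref{lax}). That equation fails if the Einstein constant is not zero. So we leave open the inequality $\chi\leqslant-\frac32|\tau|$ for such metrics, even invariant under a two-torus, as well as for Ricci-flat metrics with less symmetry.
\end{comment}

\begin{thebibliography}{99}\small

\bibitem{akww} B.~Ammann, K.~Kr\"oncke, H.~Weiss, F.~Witt, {\em Holonomy rigidity for Ricci-flat metrics}, Math. Z. 291 (2019), 303--311.

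\bibitem{ansorg-hennig} M.~Ansorg, J.~Hennig, {\em The inner Cauchy horizon of axisymmetric and stationary black holes with surrounding matter}, Class. Quantum Grav. 25 (2008), 222001.

\bibitem{besse} A.~L.~Besse, {\em Einstein Manifolds}, Springer, 1987.

\bibitem{beyer-hennig} F.~Beyer, J.~Hennig, {\em Smooth Gowdy-symmetric generalized Taub--NUT solutions}, Class. Quantum Grav. 29 (2012), 245017.

\bibitem{bott} R.~Bott, {\em Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967), 231--244.

\bibitem{bggv} M.~Brozos-V\'azquez, E.~Garc\'{\i}a-R\'{\i}o, P.~Gilkey, R.~V\'azquez-Lorenzo, {\em Compact Osserman manifolds with neutral metric}, arXiv:1004.1145.

\bibitem{burnett} G.~A.~Burnett, {\em The high-frequency limit in general relativity}, J. Math. Phys. 30 (1989), 90--96.

\bibitem{conti-rossi} D.~Conti, F.~A.~Rossi, {\em Ricci-flat and Einstein pseudoriemannian nilmanifolds}, Complex Manifolds 6 (2019), 170--193.

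\bibitem{dunajski-west} M.~Dunajski, S.~West, {\em Anti-self-dual conformal structures in neutral signature}, in: Recent developments in pseudo-Riemannian geometry, Eur. Math. Soc., 2008, 113--148.

\bibitem{fpps} A.~Fino, H.~Pedersen, Y.-S.~Poon, M.~W.~S{\o}rensen, {\em Neutral Calabi--Yau structures on Kodaira manifolds}, Comm. Math. Phys. 248 (2004), 255--268.

\bibitem{griffiths} J.~B.~Griffiths, {\em Colliding Plane Waves in General Relativity}, Oxford University Press, 1991.

\bibitem{hauser-ernst} I.~Hauser, F.~J.~Ernst, {\em A homogeneous Hilbert problem for the Kinnersley--Chitre transformations}, J. Math. Phys. 21 (1980), 1126--1140.

\bibitem{kamada} H.~Kamada, {\em Neutral hyperk\"ahler structures on primary Kodaira surfaces}, Tsukuba J. Math. 23 (1999), 321--332.

\bibitem{law} P.~R.~Law, {\em Neutral Einstein metrics in four dimensions}, J. Math. Phys. 32 (1991), 3039--3042.

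\bibitem{law-matsushita} P.~R.~Law, Y.~Matsushita, {\em Hitchin--Thorpe-type inequalities for pseudo-Riemannian 4-manifolds of metric signature $(++--)$}, Geom. Dedicata 87 (2001), 65--89.

\bibitem{leistner-schliebner} T.~Leistner, D.~Schliebner, {\em Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. 364 (2016), 1469--1503.

\bibitem{petean} J.~Petean, {\em Indefinite K\"ahler--Einstein metrics on compact complex surfaces}, Comm. Math. Phys. 189 (1997), 227--235.

\bibitem{szekeres} P.~Szekeres, {\em Colliding plane gravitational waves}, J. Math. Phys. 13 (1972), 286--294.

\bibitem{wald} R.~M.~Wald, {\em General Relativity}, University of Chicago Press, 1984.

\end{thebibliography}

\end{document}
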